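\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{ex}{Example}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\newcommand{\ca}{\mathcal{A}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\ck}{\mathcal{K}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\dz}{\mathbb{Z}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\loc}[1]{_{\{#1\}}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Frac}{Frac}

\title{Formal punctured ribbons and higher-dimensional local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

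\begin{document}

\maketitle

\begin{abstract}
We introduce formal ribbons of arbitrary dimension over an arbitrary commutative ring. For every $n$ we prove that all Schur pairs in the local field $k((u))((t_1))\ldots((t_{n-1}))$ correspond bijectively to certain geometric data on ribbons. Over a ring we obtain such a bijection for all Schur pairs if $n\le 2$, and for split Schur pairs if $n\ge 3$. An example shows that the last restriction cannot be omitted.
\end{abstract}

\section{Introduction}

The purpose of this paper is to extend the Krichever correspondence, as a bijection, to local fields of all dimensions and to families over all base rings.

In dimension one the correspondence starts from a pointed integral projective curve over a field $k$, a torsion free sheaf of rank $r$, and formal coordinates at the point. Sections over the complement of the point give Fredholm subspaces $A\subset k((u))$ and $W\subset k((u))^r$, where $A$ is an algebra and $W$ is an $A$-module. Every such pair arises exactly once, see~\cite{Mu}. Quandt~\cite{Qu} gave a version over locally Noetherian schemes, and Badulin and Levashev~\cite{BL} recently proved the correspondence over an arbitrary ring.

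Parshin~\cite{Pa} and Osipov~\cite{Os} constructed an injective map of the same kind for projective Cohen--Macaulay varieties with a flag of ample divisors. Its values are subspaces of an $n$-dimensional local field. For $n=2$ Kurke, Osipov and Zheglov~\cite[theorem~1]{KOZ} made it bijective by replacing the surface with a formal punctured ribbon, which is a filtered sheaf of rings on a curve. Ribbons were studied further in~\cite{KOZ2,KOZ3}, again in dimension two. We know of no such bijection for $n\ge3$, nor for $n=2$ over a base which is not a field.

The algebraic side makes sense for every $n$ and every ring $R$. Put
$$
K=R((u))((t_1))\ldots((t_{n-1})).
$$
A Schur pair consists of a closed subalgebra $A\subset K$ and a closed $A$-submodule $W\subset K^r$ whose modules of leading coefficients $A(\gamma)\subset R((u))$ and $W(\gamma)\subset R((u))^r$ are Fredholm for all $\gamma\in\dz^{n-1}$. This is the definition of~\cite{KOZ} with $\dz$ replaced by $\dz^{n-1}$. We define ribbons of dimension $n$ and establish two bijections:
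$$
\begin{array}{lccc}
\mbox{any ring:} &
\left\{\begin{array}{c}\mbox{split geometric}\\ \mbox{data on ribbons}\end{array}\right\}
&\longleftrightarrow&
\{\mbox{split Schur pairs}\},\\[4mm]
\mbox{any field:} &
\left\{\begin{array}{c}\mbox{generically split reflexive}\\ \mbox{geometric data on ribbons}\end{array}\right\}
&\longleftrightarrow&
\{\mbox{all Schur pairs}\}.
\end{array}
$$
Here ``split'' means isomorphic, as a filtered topological module, to a module of iterated Laurent series. For $n\le2$ every Schur pair is split. Thus the first bijection extends the theorem of~\cite{KOZ} to all base rings, and the second extends it to all dimensions, in both cases with no additional hypothesis on the pair.

The proof in~\cite{KOZ} uses the fact that the truncations of a ribbon are schemes. This fails for $n\ge3$, because $t_1$ is not nilpotent modulo powers of $t_2$. Moreover, a Schur pair need not be split. Over a field we show by duality that it becomes split after removing finitely many points of the curve.

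In section~\ref{mod} we study modules of iterated Laurent series.

In section~\ref{rib} we recall the one-dimensional correspondence and define ribbons.

In section~\ref{ring} we prove the first bijection (theorem~\ref{th1}) and its compatibility with base change.

In section~\ref{field} we prove the second bijection (theorem~\ref{th2}).

In section~\ref{exs} we give two examples for $n\ge3$. The first is a non-split Schur pair over a field. The second shows that the common generalization of the two theorems, to all Schur pairs over all rings, is false.

\section{Modules of iterated Laurent series}\label{mod}

\subsection{Split modules.}

We fix a commutative ring $R$ and an integer $n\ge1$, and put $m=n-1$. The group $\Gamma=\dz^m$ is ordered lexicographically: $\gamma>0$ if the last non-zero coordinate of $\gamma$ is positive. We call $T\subset\Gamma$ \emph{thin} if $-T$ is well ordered, i.e. if $T$ contains no infinite strictly increasing sequence. A set is well ordered if and only if it has finite intersection with every thin set. By Neumann's lemma~\cite{Ne}, a sum of two well ordered sets is well ordered, and a well ordered subset of $\Gamma_{\ge0}$ generates a well ordered monoid.

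For a family $G=(G_\gamma)_{\gamma\in\Gamma}$ of $R$-modules let $G((t))$ be the module of series $y=\sum y_\gamma t^\gamma$, $y_\gamma\in G_\gamma$, with well ordered support. For a constant family this is $G((t_1))\ldots((t_m))$. It is filtered by the order $\ord y$, which is the least exponent occurring in $y$. For a submodule $M$, the \emph{subquotient} $M(\gamma)=\gr_\gamma M\subset G_\gamma$ consists of the coefficients $y_\gamma$ of all $y\in M$ with $\ord y\ge\gamma$.

For a thin set $T$ put $J_T=\{y : y_\gamma=0 \mbox{ for all } \gamma\in T\}$. These submodules define the \emph{fine topology}. We have
$$
G((t))/J_T=\bigoplus_{\gamma\in T}G_\gamma t^\gamma,\qquad G((t))=\varprojlim_T\, G((t))/J_T .
$$
Orders and leading coefficients also make sense in $G((t))/J_T$. We will often use that a procedure which strictly increases the order of an element of $G((t))/J_T$ must terminate.

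Let $G$ be a ring and $S\subset\Gamma_{\ge0}$ a well ordered monoid. The thin sets with $T-S=T$ are cofinal, and for them $J_T$ is preserved by multiplication by any series supported in $S$. Hence multiplication in $G((t))$ is continuous in each argument, and the powers of a series of positive order tend to zero. The geometric series now gives the following fact.

\begin{itemize}
\item[(U)] Let $A\subset G((t))$ be a finely closed subring. If $a\in A$, $\ord a\ge0$, and $a_0$ is invertible in $A(0)$, then $a$ is invertible in $A$.
\end{itemize}

\begin{defin}
A \emph{Laurent module} is a filtered topological $R$-module isomorphic to a finely closed submodule of some $G((t))$. It is \emph{split} if it is isomorphic to some $G((t))$. A \emph{morphism} is a continuous linear map which preserves the filtrations.
\end{defin}

We identify a split module $M$ with $(\gr M)((t))$ by a chosen isomorphism. A thin set $T$ is \emph{stable} for a morphism $\phi$ of split modules if $\phi(J_T)\subset J_T$. The next lemma is a form of van der Hoeven's theorem on Noetherian choice operators (\cite{vdH}, see also~\cite[\S3]{BKKPS}), and the proof follows his argument.

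\begin{lemma}\label{stable}
Given finitely many morphisms of split modules, every thin set $T$ is contained in a thin set which is stable for all of them.
\end{lemma}

\begin{proof}
Write $\delta\prec\gamma$ if $\delta<\gamma$ and $t^\gamma$ occurs in $\phi(gt^\delta)$ for some $g$ and one of the morphisms $\phi$. By continuity, the $\prec$-predecessors of the elements of a thin set form a thin set. Let $T'$ be the smallest set which contains $T$ and is closed under taking predecessors. If $T'$ is thin, then it is stable, because finite sums are dense in $J_{T'}$.

For $\delta\in T'$ let $\ell(\delta)$ be the least length of a chain $\delta\prec\ldots\prec\gamma$ with $\gamma\in T$. Suppose that $T'$ is not thin. Choose $\delta_1<\delta_2<\ldots$ in $T'$ successively, taking $\ell(\delta_j)$ minimal subject to the condition that $\delta_1<\ldots<\delta_j$ extends to an infinite increasing sequence in $T'$. Almost all $\delta_j$ lie outside $T$, and for them we choose $\delta'_j\in T'$ with $\delta_j\prec\delta_j'$ and $\ell(\delta_j')<\ell(\delta_j)$. The set of the $\delta'_j$ is not thin, since the set of its predecessors is not. So it contains a sequence $\delta'_{j_1}<\delta'_{j_2}<\ldots$. Then $\delta_1<\ldots<\delta_{j_1-1}<\delta'_{j_1}<\delta'_{j_2}<\ldots$ contradicts the choice of $\delta_{j_1}$.
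\end{proof}

\begin{lemma}\label{exact}
Let $M^0\stackrel{d}{\lto}M^1\stackrel{d'}{\lto}M^2$ be a complex of split modules.
\begin{enumerate}
\item If $\gr d$ is injective, then $d$ is an isomorphism onto a closed submodule.
\item Suppose that the complex of subquotients is exact at $M^1$. Then every $y\in\Ker d'$ has the form $dz$, where $\ord z\ge\ord y$, and $z\in J_T$ whenever $T$ is stable for $d,d'$ and $y\in J_T$.
\end{enumerate}
In particular, a morphism of split modules which is bijective on subquotients is an isomorphism.
\end{lemma}

\begin{proof}
Let $T$ run through the stable sets. In case 1 the map $d$ preserves orders, also modulo $J_T$. Hence $d^{-1}(J_T)=J_T$ and $d$ is a topological embedding. Its image is complete, hence closed.

In case 2 choose sets $\Sigma_\gamma\ni0$ of representatives for the cosets of $\Ker\gr_\gamma d$ in $M^0(\gamma)$. We claim that the congruence $dz\equiv y \pmod{J_T}$ has exactly one solution $z_T\in M^0/J_T$ with coefficients in the sets $\Sigma_\gamma$. The leading term of a non-zero cocycle in $M^1/J_T$ is also the leading term of $d(\sigma t^\gamma)$ for some $\sigma\in\Sigma_\gamma$. Subtracting and repeating, we find a solution, of order at least $\ord y$. At the first exponent where two solutions differ, their coefficients would be congruent modulo $\Ker\gr_\gamma d$, which is impossible. By uniqueness the $z_T$ are compatible, and $z_T=0$ if $y\in J_T$. Their limit is the required $z$.
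\end{proof}

\begin{lemma}\label{crit}
Let $M\subset G((t))$ be finely closed, let $L_\gamma\subset G_\gamma$ be projective submodules, and let $\ct$ be a cofinal family of thin sets. Assume the following.
\begin{enumerate}
\item[(i)] For $T\in\ct$, the leading coefficients of the image of $M$ in $G((t))/J_T$ lie in the modules $L_\gamma$.
\item[(ii)] Every $g\in L_\gamma$ equals $y_\gamma$ for some $y\in M$ of order $\ge\gamma$ which belongs to $J_T$ for all $T\in\ct$ with $\gamma\notin T$.
\end{enumerate}
Then $M$ is split and $M(\gamma)=L_\gamma$.
\end{lemma}

\begin{proof}
By projectivity, the elements in (ii) can be chosen by linear maps $s_\gamma:L_\gamma\to M$. The sum $s(\sum g_\gamma t^\gamma)=\sum s_\gamma(g_\gamma)$ is finite modulo each $J_T$. It defines a morphism $s:L((t))\to G((t))$ with image in $M$. By lemma~\ref{exact}, $s$ is an isomorphism onto a closed submodule. By (i) and successive subtraction of leading terms, this submodule and $M$ have the same image modulo every $J_T$, $T\in\ct$. Hence they coincide.
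\end{proof}

\begin{corol}\label{kernel}
In the situation of assertion~2 of lemma~\ref{exact}, suppose that the modules $L_\gamma=\Ker\gr_\gamma d$ are projective. Then $\Ker d$ is split with subquotients $L_\gamma$.
\end{corol}

\begin{proof}
Take for $\ct$ the stable sets. Condition (i) is clear. For $g\in L_\gamma$ the element $y=d(gt^\gamma)$ has order $>\gamma$. If $z$ is given by lemma~\ref{exact}, then $gt^\gamma-z$ satisfies (ii).
\end{proof}

\subsection{Localization.}

Let $G$ be an $R$-algebra, $A\subset G((t))$ a finely closed subalgebra, and $W\subset G((t))^r$ an $A$-submodule. For $f\in A(0)$ choose a lift $\tilde f\in A$ of order $\ge0$. It is invertible in $G_f((t))$. We denote by $A\loc{f}$ and $W\loc{f}$ the fine closures of the images of $A[1/\tilde f]$ and $W[1/\tilde f]$ in $G_f((t))$ and $G_f((t))^r$. The first is a ring and the second is a module over it. By (U), they do not depend on $\tilde f$, and an inclusion $D(h)\subset D(f)$ of principal open subsets of $\Spec A(0)$ induces a morphism $W\loc{f}\to W\loc{h}$.

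\begin{lemma}\label{local}
Suppose that $W$ is split, that $a\in R$ is invertible in $A(0)_f$, and that all $W(\gamma)_f$ are projective $R_a$-modules. Then $W\loc{f}$ is split with subquotients $W(\gamma)_f$.
\end{lemma}

\begin{proof}
By (U), $W\loc f$ is an $R_a$-module, and we apply lemma~\ref{crit} over $R_a$. Let $s:(\gr W)((t))\to G((t))^r$ be a splitting of $W$. Let $\ct$ consist of the sets which are stable for $s$, for multiplication by $\tilde f$ on $G((t))^r$, and for multiplication by $\tilde f^{\pm1}$ on $G_f((t))^r$. The elements $\tilde f^{-N}s(gt^\gamma)$ give (ii).

Let $T\in\ct$, and let $\overline W$ be the image of $W$ in $G((t))^r/J_T$. As $s$ preserves orders modulo $J_T$, the leading coefficients of $\overline W$ lie in the modules $W(\gamma)$. Every element of the image of $W\loc f$ modulo $J_T$ has the form $\tilde f^{-N}w$ with $w\in\overline W$. If the leading coefficient of $w$ is killed by $f^l$, we replace $(w,N)$ by $(\tilde f^lw,N+l)$, which increases the order of $w$. After finitely many steps either $w=0$ or its leading coefficient is non-zero in $G_f^r$. This proves (i).
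\end{proof}

\section{The category of ribbons}\label{rib}

\subsection{Curves over a ring.}

Put $O=R[[u]]$, $F=R((u))$ and $\Delta=\Spec O$. A submodule $L\subset F^r$ is \emph{Fredholm} if, for some $N$, we have $L\cap u^NO^r=0$ and $F^r/(L+u^NO^r)$ is finitely generated projective. Then $L$ is projective and has a complement containing $u^NO^r$.

A \emph{curve} over $R$ is a proper, flat, finitely presented $R$-scheme $C$ with geometrically integral fibres of dimension one. A \emph{torsion free sheaf of rank $r$} on $C$ is a finitely presented $R$-flat $\co_C$-module which is torsion free of rank $r$ on every fibre. Let $P$ be a section in the smooth locus of $C$, and put $V=C\setminus P$. A \emph{formal parameter} at $P$ is an $R$-morphism $i:\Delta\to C$ which identifies $\Spec R[u]/(u^l)$ with the divisor $lP$ for all $l$. Then $i^{-1}V=\Spec F$. A \emph{frame} of a torsion free sheaf $\cg$ is an isomorphism $i^*\cg\simeq\co_\Delta^r$.

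The following is the one-dimensional correspondence of~\cite[theorem~4.4.9]{BL}, together with a sequence of Beauville--Laszlo type~\cite{BeL}. We include a proof of the form that we need.

\begin{prop}\label{onedim}
The scheme $V$ is affine. The map $(C,P,i)\mapsto B=\co_C(V)$ is a bijection from isomorphism classes onto Fredholm subalgebras of $F$. The map $\cg\mapsto L=\cg(V)$ is a bijection from isomorphism classes of framed torsion free sheaves of rank $r$ onto Fredholm $B$-submodules of $F^r$. For affine open $U\subset C$ the sequence
\begin{equation}\label{bl}
0\to\cg(U)\to\cg(U\cap V)\oplus\co_\Delta(i^{-1}U)^r\to\co_\Delta(i^{-1}(U\cap V))^r\to0
\end{equation}
is exact. In particular, $\cg$ is a subsheaf of $i_*\co_\Delta^r$.
\end{prop}

\begin{proof}
The divisor $P$ is ample on the fibres, hence ample, so $V$ is affine. By the fibrewise flatness criterion, $\cg$ is locally free near $P$. So the frame identifies $\cg(lP)/\cg(-NP)$ with $u^{-l}O^r/u^NO^r$. Taking $N=0$ and $l\to\infty$, we get~(\ref{bl}). For $N\gg0$ the sheaf $\cg(-NP)$ has no sections on any fibre. Hence its $H^0$ vanishes and its $H^1$ is finitely generated projective. These modules are the kernel and the cokernel of $L\to F^r/u^NO^r$, so $L$ is Fredholm. Put $L_j=L\cap u^{-j}O^r$. Then $L_j=H^0(C,\cg(jP))$, so $C=\Proj\bigoplus_{j\ge0} B_j$ and $\cg$ is the sheaf of $\bigoplus_{j\ge0} L_j$. Thus the data are determined by $B$ and $L$.

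Conversely, let $B$ and $L$ be given. For $j\gg0$ we have $L+u^{-j}O^r=F^r$. Hence $L_j$ is finitely generated projective, it commutes with base change, and $L_{j+1}/L_j=u^{-j-1}R^r$. In particular, $B$ contains an element $x=u^{-d}+\ldots$ with $d>0$. Fix $j_0\gg0$, and let $X_0,X_1$ act on $\bigoplus_{j\ge j_0}L_{dj}$ by $1$ and $x$. If $E$ is a complement of $L_{d(j_0-1)}$ in $L_{dj_0}$, then $L_{dj}=L_{d(j_0-1)}\oplus E\oplus\ldots\oplus x^{j-j_0}E$. So this $R[X_0,X_1]$-module is generated by $L_{dj_0}$, with relations $X_1\cdot y=X_0\cdot(xy)$ for $y\in L_{d(j_0-1)}$. It is therefore finitely presented. It is flat over $R$, and it is torsion free on the fibres because $L\otimes\kappa\subset\kappa((u))^r$ for every field $\kappa$ over $R$. Hence it defines a vector bundle on $\mathbb P^1_R$, with sections $L$ over $X_0\ne0$ and with completion $O^r$ along $X_0=0$. For $L=B$ this is a sheaf of algebras. Its spectrum is the required curve, whose geometric fibres are integral since $B\otimes\kappa\subset\kappa((u))$. For general $L$ we get the required framed sheaf.
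\end{proof}

We call an open set $U\subset C$ \emph{admissible} if it is affine and its image in $\Spec R$ is a principal open set $\Spec R_a$. The map $C\to\Spec R$ is open, separated, and has irreducible fibres. So admissible sets form a base of the topology which is closed under finite intersections. Over a field all affine open sets are admissible.

\begin{lemma}\label{proj}
If $U$ is admissible with image $\Spec R_a$ and $\cg$ is torsion free, then $\cg(U)$ is a projective $R_a$-module.
\end{lemma}

\begin{proof}
By a theorem of Raynaud and Gruson~\cite[part~I, theorem~3.3.5]{RG}, a finitely presented module over a finitely presented algebra is projective over the base if it is flat and pure. Purity means that, over the henselization of the base at any prime, every associated point of the module on a fibre specializes to a point of the closed fibre. In our case these associated points are the generic points of the fibres. The fibres of $U$ are non-empty and irreducible, and $U$ is flat. By going-down, each of their generic points specializes to the generic point of the closed fibre.
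\end{proof}

\subsection{Definition of a ribbon.}

\begin{defin}\label{defrib}
A \emph{ribbon of dimension $n$} over $R$ consists of a curve $C$, a sheaf $\ca$ of commutative $R$-algebras on $C$, and a structure of a Laurent module on $\ca(U)$ for every admissible $U$. The following axioms must hold.
\begin{enumerate}
\item The restriction maps are morphisms. Multiplication is continuous in each argument, $\ord(ab)\ge\ord a+\ord b$, and $\ord1\ge0$.
\item On admissible sets, $U\mapsto\gr_0\ca(U)$ is the structure sheaf $\co_C$.
\item For each $\gamma$, the presheaf $U\mapsto\gr_\gamma\ca(U)$ coincides on admissible sets with a torsion free sheaf $\gr_\gamma\ca$ of rank one on $C$.
\end{enumerate}
A \emph{torsion free sheaf of rank $r$} on the ribbon is a sheaf $\cn$ of $\ca$-modules with Laurent structures which satisfy the analogues of axioms 1 and 3, with $\gr_\gamma\cn$ of rank $r$. Isomorphisms must preserve the Laurent structures.
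\end{defin}

\begin{defin}\label{defsplit}
The sheaf $\cn$ (in particular, $\ca$) is \emph{split} if $\cn(U)$ is split for all admissible $U$.

Let $R$ be a field. Then $\cn$ is \emph{generically split} if the restriction maps between non-empty affine open sets are isomorphisms onto closed submodules, and there is a dense open set $C^\circ$ such that $\cn(U)$ is split for all affine $U\subset C^\circ$.
\end{defin}

By lemma~\ref{exact}, a split sheaf over a field is generically split.

\begin{ex}
Let $\mathcal L_1,\ldots,\mathcal L_m$ be arbitrary line bundles on $C$. The series $\sum a_\gamma t^\gamma$ with $a_\gamma\in(\mathcal L_1^{\gamma_1}\otimes\ldots\otimes\mathcal L_m^{\gamma_m})(U)$ form a split ribbon. One can reglue it over a finite open cover by continuous filtered algebra automorphisms which are trivial on $\gr_0$. The result is again a split ribbon, by corollary~\ref{kernel} applied to \v Cech complexes.
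\end{ex}

Given $(C,P,i)$, let $\ck$ be the sheaf on $C$ with $\ck(U)=\co_\Delta(i^{-1}U)((t))$ for affine $U$. Thus $\ck(V)=F((t))=K$.

\begin{defin}\label{defdata}
\emph{Geometric data} $(C,\ca,\cn,P,i,\rho,e)$ of rank $r$ consist of
\begin{itemize}
\item a ribbon $(C,\ca)$ and a torsion free sheaf $\cn$ of rank $r$ on it;
\item a section $P$ in the smooth locus of $C$, with a formal parameter $i$;
\item a homomorphism $\rho:\ca\to\ck$ of sheaves of algebras which induces $i$ on $\gr_0$ and a frame of every $\gr_\gamma\ca$;
\item a $\rho$-linear map $e:\cn\to\ck^r$ which induces a frame of every $\gr_\gamma\cn$.
\end{itemize}
The maps $\rho$ and $e$ must be morphisms of Laurent modules on admissible sets. The data are \emph{split} if $\ca$ and $\cn$ are split. They are \emph{generically split} if $\ca$ and $\cn$ are generically split with $P\in C^\circ$.
\end{defin}

\begin{rem}
Let $n=2$ and $R=k$. The fine topology is then the topology of the filtration, and every complete filtered vector space is split. By~\cite[proposition~3]{KOZ}, our ribbons and sheaves are those of~\cite{KOZ} on projective geometrically integral curves. The formal local parameters and the trivialization used there identify the completions at $P$ of the truncations of $\ca$ and $\cn$ with the truncations of $O((t))$ and $O((t))^r$. This amounts to giving $i$, $\rho$ and $e$. For $n\ge3$ the filtration need not determine the topology (compare~\cite{Ye}), which is why the topology is part of definition~\ref{defrib}.
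\end{rem}

\section{A generalized Krichever--Parshin map over a ring}\label{ring}

The \emph{usual topology} of $K^r$ (see~\cite[\S3.2]{GO}) is defined by the submodules
$$
\{y : y_\gamma\in u^{N_\gamma}O^r \mbox{ for all } \gamma\in T\},\qquad T \mbox{ thin},\quad N_\gamma\in\dz .
$$
It is coarser than the fine topology. For submodules of $K^r$, the word ``closed'' will refer to the usual topology, and the word ``split'' to the fine one.

\begin{defin}
A \emph{Fredholm pair} consists of a subalgebra $A\subset K$ and an $A$-submodule $W\subset K^r$ such that all $A(\gamma)$ and $W(\gamma)$ are Fredholm. It is a \emph{Schur pair} if $A$ and $W$ are closed. It is called split, or finely closed, if both $A$ and $W$ have this property.
\end{defin}

\begin{lemma}\label{splitclosed}
A split Fredholm pair is a Schur pair. If $n\le2$, then every Schur pair is split.
\end{lemma}

\begin{proof}
Let $s:(\gr W)((t))\to K^r$ be a splitting. Choose projections $F^r\to W(\gamma)$ which vanish on some $u^{N_\gamma}O^r$. They define a morphism $p:K^r\to(\gr W)((t))$ which is continuous from the usual topology to the fine one. By lemma~\ref{exact}, $ps$ is an isomorphism. So $s(ps)^{-1}p$ is a projector onto $W$ which is continuous in the usual topology, and $W$ is closed. The same applies to $A$.

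For $n=2$ apply lemma~\ref{crit} to the sets $T=(-\infty,j]$. The case $n=1$ is trivial.
\end{proof}

To geometric data we assign the pair
\begin{equation}\label{map}
A=\rho(\ca(V))\subset K,\qquad W=e(\cn(V))\subset K^r .
\end{equation}

\begin{theo}\label{th1}
For every commutative ring $R$ and all $n,r\ge1$, the map~(\ref{map}) is a bijection from isomorphism classes of split geometric data onto split Schur pairs. For $n\le2$ its image is the set of all Schur pairs.
\end{theo}

\begin{proof}
Let split data be given. By proposition~\ref{onedim}, the maps $\rho$ and $e$ are injective on subquotients. By lemma~\ref{exact}, they identify $\ca(U)$ and $\cn(U)$ with split submodules of $\ck(U)$ and $\ck(U)^r$ for every admissible $U$. For $U=V$ the subquotients are Fredholm. So $(A,W)$ is a split Schur pair by lemma~\ref{splitclosed}.

Now let $(A,W)$ be a split Schur pair. Proposition~\ref{onedim} gives $(C,P,i)$ with $V=\Spec A(0)$, and framed sheaves $\cg_\gamma$ with $\cg_\gamma(V)=W(\gamma)$. We construct $\cn\subset\ck^r$. The sheaf $\ca$ is obtained in the case $W=A$.

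For admissible $D(f)\subset V$ put $\cn(D(f))=W\loc f\subset\ck(D(f))^r$. By lemmas~\ref{local} and~\ref{proj}, this module is split with subquotients $\cg_\gamma(D(f))$. Consider a finite cover of $D(f)$ by sets of the same kind. The augmented \v Cech complex consists of split modules, and it is exact on subquotients because the $\cg_\gamma$ are quasicoherent. By lemma~\ref{exact} it is exact. Hence we have defined a subsheaf $\cn|_V$ of $\ck^r|_V$.

Let $U\subset V$ be admissible with image $\Spec R_a$. Cover it by finitely many admissible principal open subsets of $V$. Then $\cn(U)$ is the kernel of the first \v Cech differential. The complex of subquotients is exact in degree one, and its kernels in degree zero are the projective $R_a$-modules $\cg_\gamma(U)$. By corollary~\ref{kernel}, $\cn(U)$ is split with these subquotients.

We extend the sheaf to $C$ by the formula
\begin{equation}\label{ext}
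\cn(U)=\Ker\bigl(\cn(U\cap V)\oplus\ck(U)^r\lto\ck(U\cap V)^r\bigr),
\end{equation}
where the arrow is the difference of the natural maps. If $U$ is admissible, then so is $U\cap V$, and on subquotients the arrow becomes the surjection in~(\ref{bl}). By lemma~\ref{proj} and corollary~\ref{kernel}, $\cn(U)$ is split with subquotients $\cg_\gamma(U)$. In each of these steps lemma~\ref{exact} shows that the topology and the filtration of $\cn(U)$ are induced from $\ck(U)^r$.

By construction, $\ca$ is a sheaf of subalgebras of $\ck$, and $\ca\cn\subset\cn$. Taking for $\rho$ and $e$ the inclusions, we obtain split data which are mapped to $(A,W)$.

It remains to prove uniqueness. Take any split data which are mapped to $(A,W)$, with sheaves $\ca'$ and $\cn'$. By proposition~\ref{onedim}, their curve and their framed subquotients are the ones used above. So we may regard $\cn'$ as a subsheaf of $\ck^r$ with subquotients $\cg_\gamma$. Let $D(f)\subset V$ be admissible. By (U), $\tilde f$ is invertible in $\ca'(D(f))$. Hence $W\loc f\subset\cn'(D(f))$, and lemma~\ref{exact} gives equality. Thus $\cn'=\cn$ on $V$. Now~(\ref{ext}) shows that $\cn'(U)\subset\cn(U)$ for every admissible $U$, and lemma~\ref{exact} again gives equality. Similarly $\ca'=\ca$.

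The last assertion follows from lemma~\ref{splitclosed}.
\end{proof}

For a ring homomorphism $R\to R'$ and a split module $M$, put $M\hat\otimes R'=\varprojlim\,(M/J_T)\otimes_RR'$. This is a split $R'$-module.

\begin{corol}
If $(A,W)$ is a split Schur pair over $R$, then $(A\hat\otimes R',W\hat\otimes R')$ is a split Schur pair over $R'$. Its curve is $C_{R'}$, and for admissible $U\subset C$ its sheaves have sections $\ca(U)\hat\otimes R'$ and $\cn(U)\hat\otimes R'$ over $U_{R'}$.
\end{corol}

\begin{proof}
On subquotients, the morphism $W\hat\otimes R'\to R'((u))((t))^r$ is the embedding of the Fredholm modules which belong to the pullbacks of the sheaves $\cg_\gamma$. So lemma~\ref{exact} identifies $W\hat\otimes R'$ with the fine closure of the $R'$-span of the image of $W$. The same holds for $A$, and we get a split Schur pair. If $\cn'$ is its sheaf, the construction gives morphisms $\cn(U)\hat\otimes R'\to\cn'(U_{R'})$. They are bijective on subquotients, hence isomorphisms.
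\end{proof}

\section{A generalized Krichever--Parshin map over a field}\label{field}

In this section $R=k$ is a field and $(A,W)$ is a finely closed Fredholm pair. Put $B=A(0)$, and let $(C,P,i)$ and $\cg_\gamma$ be given by proposition~\ref{onedim}. The ring $B$ is a finitely generated domain, and the $W(\gamma)$ are finitely generated torsion free $B$-modules of rank $r$. The letters $f,g,h$ denote non-zero elements of $B$. All modules $W\loc h$ lie in $K^r$. Statements about $W$ also apply to $A$.

\subsection{Split subspaces.}

Let $\epsilon_1,\ldots,\epsilon_m$ be the standard basis of $\Gamma$. Choose $\tau_{\pm\epsilon_j}\in A$ of order $\pm\epsilon_j$, and put
$$
\tau_\gamma=\prod_j\tau_{\pm\epsilon_j}^{|\gamma_j|},
$$
where the sign is that of $\gamma_j$. Let $c_\gamma$ be the leading coefficient of $\tau_\gamma$, and put $c=\prod_jc_{\epsilon_j}c_{-\epsilon_j}\in B$. The element $c_\gamma c_{-\gamma}\in B$ divides a power of $c$, and $c_{-\gamma}W(\gamma)\subset W(0)$. Therefore
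\begin{equation}\label{generic}
W(\gamma)_h=c_\gamma W(0)_h\qquad\mbox{if } c \mbox{ divides } h .
\end{equation}

Choose lifts of order $0$ for finitely many generators of the algebra $B$ and of the module $W(0)$. Fix a well ordered monoid $S\subset\Gamma_{\ge0}$ which contains the supports of these lifts and of the series $t^{\mp\epsilon_j}\tau_{\pm\epsilon_j}$. We take every lift $\tilde h$ to be a polynomial in the lifted generators, so that $\tilde h^{\pm1}$ is supported in $S$. Then the following holds.

\begin{itemize}
\item[(S)] Every element of $c_\gamma W(0)_h$ is the coefficient of $t^\gamma$ in an element of $W[1/\tilde h]$ supported in $\gamma+S$.
\end{itemize}

\begin{lemma}\label{core}
\begin{enumerate}
\item A split subspace $N\subset K^r$ is the image of a projector which is a morphism. If $M\supset N$ is a subspace with the same subquotients, then $M=N$.
\item $W\loc h$ contains a split subspace $W^0_h$ with subquotients $c_\gamma W(0)_h$.
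\item If $D(h)=D(h_1)\cup\ldots\cup D(h_l)$, then $W\loc h=\bigcap_jW\loc{h_j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose complements $Q_\gamma$ to $N(\gamma)$ in $F^r$. By lemma~\ref{exact}, $K^r=N\oplus Q((t))$ as Laurent modules. If $M$ has the same subquotients as $N$, then $M\cap Q((t))=0$. This proves assertion~1.

Choose the lifts in (S) linearly. If $T-S=T$ and $\gamma\notin T$, then the lifts with index $\gamma$ lie in $J_T$. So their sums define a morphism from the split module with subquotients $c_\gamma W(0)_h$ to $W\loc h$. Assertion~2 now follows from lemma~\ref{exact}.

By (U), there are $p_j\in A\loc h$ of order $\ge0$ with $\sum p_j\tilde h_j=1$. Let $y\in\bigcap W\loc{h_j}$, and let $T$ be stable for multiplication by all $p_j$ and $\tilde h_j$. For large $N$ we have $\tilde h_j^Ny\in W+J_T$ for all $j$. Hence $y=(\sum p_j\tilde h_j)^{lN}y\in W\loc h+J_T$. Such sets $T$ are cofinal, so $y\in W\loc h$. The opposite inclusion is clear.
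\end{proof}

\begin{defin}
A finely closed Fredholm pair is \emph{regular} if, for some $f$, the spaces $A\loc f$ and $W\loc f$ are split with subquotients $A(\gamma)_f$ and $W(\gamma)_f$.
\end{defin}

By lemma~\ref{local}, the same then holds for every multiple of $f$.

Choose $w_1,\ldots,w_r\in W$ of order $0$ whose leading coefficients form a basis of $W(0)\otimes_B\Frac B$. These coefficients form a basis of $F^r$, so the $w_l$ form a basis of $K^r$.

\begin{lemma}\label{cramer}
Suppose that $A\loc f$ is split with subquotients $A(\gamma)_f$. Then, for all sufficiently small $D(h)$, the space $\bigoplus_lA\loc hw_l$ is split with subquotients $W(\gamma)_h$. If $\phi_1,\ldots,\phi_r$ are independent $K$-linear forms on $K^r$ which map $W$ into $A\loc f$, then for all sufficiently small $D(h)$
$$
\bigoplus_lA\loc hw_l=W\loc h=\{y\in K^r : \phi_j(y)\in A\loc h \mbox{ for all } j\}.
$$
\end{lemma}

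\begin{proof}
Let $h$ be a multiple of $cf$ such that the leading coefficients of the $w_l$ form a basis of $W(0)_h$. The first assertion follows from~(\ref{generic}) and lemmas~\ref{local} and~\ref{exact}. Each of the three displayed spaces is contained in the next. By Cramer's rule they coincide if the non-zero element $\theta=\det(\phi_j(w_l))\in A\loc f$ is invertible in $A\loc h$. By (U), this holds once the leading coefficient of $\theta\tau_{-\ord\theta}$, which lies in $B_f$, is invertible in $B_h$.
\end{proof}

\subsection{Duality.}

For $y,z\in K^r$ put $y\cdot z=\sum_l y^{(l)}z^{(l)}\in K$, and let $\langle y,z\rangle$ be the coefficient of $u^0t^0$ in $y\cdot z$. The linear functionals which are continuous in the usual topology are exactly the $\langle\,\cdot\,,z\rangle$. Indeed, they are the functionals on the spaces $\bigoplus_{\gamma\in T}F^r/u^{N_\gamma}O^r$, and these are given by series $z$ supported in $-T$. Therefore a subspace $M$ is closed if and only if $M=M^{\perp\perp}$. In particular, the preimage of a closed subspace under a $K$-linear map is closed.

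\begin{prop}\label{regular}
Every Schur pair over a field is regular.
\end{prop}

\begin{proof}
Put $\Omega=A^\perp\subset K$. This is an $A$-module, and it is non-zero because $A$ is closed and $A\ne K$. Let $B^\perp\subset F$ be the annihilator of $B$ with respect to the constant term of the product. It is a Fredholm $B$-module, hence finitely generated and torsion free of rank one. We claim that
\begin{equation}\label{star}
y\in\Omega+J_{\gamma-S},\quad\ord y\ge\gamma\qquad\Longrightarrow\qquad c_{-\gamma}y_\gamma\in B^\perp .
\end{equation}
Indeed, for $b\in B$ property (S) gives $a\in A$ supported in $-\gamma+S$ with $a_{-\gamma}=c_{-\gamma}b$. This element is orthogonal both to $\Omega$ and to $J_{\gamma-S}$. So $\langle a,y\rangle=0$, and this number is the constant term of $c_{-\gamma}by_\gamma$.

Multiplying a non-zero element of $\Omega$ by a suitable $\tau_\gamma$, we find $\omega\in\Omega$ of order $0$. By~(\ref{star}), $\omega_0\in B^\perp$. Choose a multiple $f$ of $c$ with $(B^\perp)_f=\omega_0B_f$. If $y\in\Omega\loc f$ has order $\gamma$, then $\tilde f^Ny\in\Omega+J_{\gamma-S}$ for some $N$. By~(\ref{star}), $y_\gamma\in\omega_0c_\gamma B_f$. Thus in the chain
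$$
\omega A^0_f\subset\omega A\loc f\subset\Omega\loc f
$$
the outer terms have the same subquotients, and the first is split. By lemma~\ref{core} all three terms coincide. Hence $A\loc f$ is split with subquotients $A(\gamma)_f$, and $\omega^{-1}\Omega\subset A\loc f$.

For $z\in W^\perp$ consider the form $\phi_z(y)=\omega^{-1}(y\cdot z)$. Since $W$ is an $A$-module, $\phi_z$ maps $W$ into $\omega^{-1}\Omega\subset A\loc f$. The space $W^\perp$ spans $K^r$ over $K$. Otherwise $W=W^{\perp\perp}$ would contain a $K$-line, contrary to the Fredholm condition. So $r$ of the forms $\phi_z$ are independent, and lemma~\ref{cramer} completes the proof.
\end{proof}

The next definition expresses closedness in terms of the ribbon, without reference to $\rho$ and $e$.

\begin{defin}
Let $(C,\ca)$ be a generically split ribbon, and let $U$ be a non-empty principal open subset of $V$. A \emph{fractional ideal} in $\ca(U)$ is an $\ca(V)$-submodule $L$, closed in the topology of $\ca(U)$, with the following property: for some open subspace $J\subset\ca(U)$, the space $\gr_0(L+J)$ lies in a finitely generated $\co_C(V)$-submodule of $\co_C(U)$.

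A generically split torsion free sheaf $\cn$ is \emph{reflexive} on $V$ if, for all sufficiently small such $U$, the subspace $\cn(V)\subset\cn(U)$ is an intersection of preimages of fractional ideals under $\ca(U)$-linear forms $\cn(U)\to\ca(U)$. Geometric data are reflexive if $\ca$ and $\cn$ are reflexive on $V=C\setminus P$.
\end{defin}

\subsection{The correspondence.}

\begin{theo}\label{th2}
Let $k$ be a field and $n,r\ge1$. The map~(\ref{map}) is a bijection from isomorphism classes of generically split geometric data onto regular Fredholm pairs. It restricts to a bijection from the reflexive data onto the set of all Schur pairs.
\end{theo}

\begin{corol}
Closed subalgebras of $k((u))((t_1))\ldots((t_{n-1}))$ with Fredholm subquotients correspond bijectively to isomorphism classes of generically split reflexive data $(C,\ca,P,i,\rho)$.
\end{corol}

\begin{proof}
The corollary is the case $W=A$, $\cn=\ca$, $e=\rho$. We prove the theorem in three steps.

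\medskip
\emph{Step 1: construction of the data.} Let $(A,W)$ be regular, with $f$ as in the definition and divisible by $c$. Put $C^\circ=D(f)\cup P$. By lemma~\ref{core}, $\cn(D(h))=W\loc h$ defines a sheaf on $V$. We extend it to $C$ by~(\ref{ext}). Its sections over non-empty open sets are finely closed subspaces of $K^r$, and the restriction maps are inclusions. For affine $U\subset C^\circ$, the proof of theorem~\ref{th1} shows that $\cn(U)$ is split with subquotients $\cg_\gamma(U)$. We have to compute the subquotients for the remaining affine sets.

By~(\ref{generic}), there is a coherent subsheaf $\cg^0_\gamma\subset\cg_\gamma$ which equals $\cg_\gamma$ on $C^\circ$ and has sections $c_\gamma W(0)$ over $V$. Call a non-empty open set \emph{special} if it is some $D(h)$ or an affine subset of $C^\circ$. For special $U$, the space $\cn(U)$ contains a split subspace $\cn^0(U)$ with subquotients $\cg_\gamma^0(U)$, namely $W_h^0$ or $\cn(U)$ itself. Suppose that $U'$ and $U''$ are special, $U'\cup U''$ is affine, and $U'\cap U''\subset C^\circ$. Since $H^1(U'\cup U'',\cg^0_\gamma)=0$, the map $\cn^0(U')\oplus\cn^0(U'')\to\cn(U'\cap U'')$ is surjective on subquotients. By lemma~\ref{exact}, every $y\in\cn(U'\cap U'')$ has a decomposition
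\begin{equation}\label{mv}
y=y'+y'',\qquad y'\in\cn^0(U'),\quad y''\in\cn^0(U''),\quad\ord y',\ \ord y''\ge\ord y .
\end{equation}

Given $h$, the Chinese remainder theorem provides $g$ with $D(g)\cup D(h)=V$ and $D(gh)\subset D(f)$. Apply~(\ref{mv}) to $y\in W\loc h$, with $U'=D(g)$ and $U''=D(h)$. Then $y'=y-y''\in W\loc g\cap W\loc h=W$. So the leading coefficient of $y$ lies in $W(\gamma)_h$, where $\gamma=\ord y$. Clearly all elements of $W(\gamma)_h$ occur. Hence $W\loc h$ has subquotients $\cg_\gamma(D(h))$.

Now let $U\not\subset C^\circ$ be affine. Choose $U'=D(h)\subset U$ containing the finite set $U\setminus C^\circ$, and put $U''=U\cap C^\circ$. Then $\cn(U)=\cn(U')\cap\cn(U'')$, so $\gr_\gamma\cn(U)\subset\cg_\gamma(U)$. Conversely, an element of $\cg_\gamma(U)$ has lifts $w'\in\cn(U')$ and $w''\in\cn(U'')$ of order $\ge\gamma$. Their difference has order $>\gamma$. Writing $w'-w''=y'+y''$ as in~(\ref{mv}), we get the lift $w'-y'=w''+y''\in\cn(U)$.

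The same construction for $A$ gives $\ca$. We have obtained generically split data which are mapped to $(A,W)$.

\medskip
\emph{Step 2: uniqueness.} Take any generically split data, with sheaves $\ca'$ and $\cn'$. On the open sets where these sheaves are split, $\rho$ and $e$ are isomorphisms onto finely closed subspaces, by lemma~\ref{exact}. By the condition on restriction maps, the same holds on all non-empty affine sets. Thus~(\ref{map}) is a finely closed Fredholm pair, and $\cn'\subset\ck^r$ has subquotients $\cg_\gamma$.

By (U), we have $W^0_h\subset W\loc h\subset\cn'(D(h))$ for all $h$. If $c$ divides $h$, these three spaces coincide by~(\ref{generic}) and lemma~\ref{core}. Hence the pair is regular. Let $\cn$ be the sheaf of step~1, with $C^\circ$ so small that $\ca'$ and $\cn'$ are split there.

For arbitrary $h$ choose $g$ as in step~1. An element $y\in\cn'(D(h))$ lies in $\cn'(D(gh))=W\loc{gh}$. In its decomposition~(\ref{mv}) we have $y'\in\cn'(D(g))\cap\cn'(D(h))=W$. So $y\in W\loc h$, and $\cn'=\cn$ on $V$. For affine $U\subset C^\circ$, formula~(\ref{ext}) gives $\cn'(U)\subset\cn(U)$, and lemma~\ref{exact} gives equality. Thus $\cn'=\cn$, and similarly $\ca'=\ca$. This proves the first assertion.

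\medskip
\emph{Step 3: closedness.} Let $(A,W)$ be a Schur pair. It is regular by proposition~\ref{regular}, and we use the notation of that proof. Let $D(h)\subset D(f)$. Then $L=\omega^{-1}\Omega$ is a fractional ideal in $A\loc h$. Indeed, for $J=A\loc h\cap\omega^{-1}J_{-S}$ formula~(\ref{star}) gives $\gr_0(L+J)\subset\omega_0^{-1}B^\perp$. The forms $\phi_z$, $z\in W^\perp$, map $W\loc h$ into $A\loc h$. If $\phi_z(y)\in L$ for all $z$, then $y\in W^{\perp\perp}=W$. Hence $\cn$ is reflexive, and so is $\ca$.

For the converse, let $(A,W)$ be regular and let $D(h)\ne V$ be sufficiently small. We first show that every fractional ideal $L\subset A\loc h$ is closed in $K$. Let $J$ be as in the definition, and let $p:K\to A\loc h$ be the projector from lemma~\ref{core}. Choose a thin set $T_0\ni0$, stable for $p$, with $A\loc h\cap J_{T_0}\subset J$. If $y\in L+J_{T_0}$ has order $\ge0$, then $py\in L+J$ has order $\ge0$ and the same coefficient of $t^0$. So $\gr_0(L+J_{T_0})$ lies in a finitely generated $B$-submodule of $\Frac B$, and therefore it is discrete in the $u$-adic topology of $F$. This space does not change if we remove the positive elements from $T_0$, and we do so.

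Let $y\in K\setminus L$. As $L$ is finely closed, there is a thin set $T$ with $y\notin L+J_T$. By Neumann's lemma we can enlarge it so that $T+T_0-S\subset T$. For $\gamma\in T$ we then have $\tau_{-\gamma}J_T\subset J_{T_0}$, whence
$$
c_{-\gamma}\gr_\gamma(L+J_T)\subset\gr_0(L+J_{T_0}).
$$
Thus the image of $L$ in $K/J_T$ has discrete subquotients. So does the image $M$ of $L+ky$, since one additional vector enlarges each subquotient by at most one dimension. Choose $N_\gamma$ with $M(\gamma)\cap u^{N_\gamma}O=0$. Then $M\cap\bigoplus_{\gamma\in T}u^{N_\gamma}O\,t^\gamma=0$. Hence the corresponding neighbourhood of $y$ in the usual topology does not meet $L$, and $L$ is closed.

Now suppose that $\cn$ is reflexive, and write $W=\bigcap_\alpha\phi_\alpha^{-1}(L_\alpha)$ inside $W\loc h$. By lemmas~\ref{core} and~\ref{cramer}, $W\loc h=\bigoplus A\loc hw_l$. So the $\phi_\alpha$ extend to $K$-linear forms on $K^r$, and
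$$
X_h=\{y\in K^r : \phi_\alpha(y)\in L_\alpha\mbox{ for all }\alpha\}
$$
is a closed subspace with $X_h\cap W\loc h=W$. The $\phi_\alpha$ span the dual space of $K^r$. Otherwise they have a common zero $y\ne0$ in $W\loc h$, and then $A\loc hy\subset W$, which contradicts the finite generation of the $B$-modules $W(\gamma)$. By lemma~\ref{cramer}, $X_h\subset W\loc{g}$ for a sufficiently small $D(g)$. Therefore $W=X_h\cap X_g$ is closed. In the same way $A$ is closed if $\ca$ is reflexive.
\end{proof}

\begin{rem}
By lemma~\ref{splitclosed} and theorem~\ref{th2}, split data are reflexive. For $n\le2$ every finely closed Fredholm pair is split by lemma~\ref{crit}, so both conditions on the data hold automatically. We do not claim that reflexivity is automatic for $n\ge3$.
\end{rem}

\section{Examples}\label{exs}

Let $n\ge3$ and $x=u^{-1}$. Let $Y\subset R((t))$ be a finely closed submodule such that each $Y(\gamma)$ is $0$ or $R$. Put
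$$
A_Y=R+xY+x^2\,R[x]((t))\subset K .
$$
This is a subalgebra. It is closed, because taking the coefficient of $u^j$ is a continuous map from $K$ with the usual topology to $R((t))$ with the fine one. Its subquotients are $xY(\gamma)+x^2R[x]$ for $\gamma\ne0$, and $R+xY(0)+x^2R[x]$ for $\gamma=0$. They are Fredholm, so $(A_Y,A_Y)$ is a Schur pair.

\begin{ex}
Let $R=k$ be a field, and let $Y$ be spanned by the elements $t_1^j+t_1^{-j}t_2$, $j\ge1$. The set $T=\{\epsilon_2-j\epsilon_1 : j\ge1\}$ is thin and $Y\cap J_T=0$. So $Y$ is discrete, hence finely closed. If $A_Y$ were split, the leading terms $xt_1^j$ would have lifts tending to zero. The coefficients of $x$ in these lifts would be non-zero elements of $Y$ tending to zero, which is impossible. Thus theorem~\ref{th2} covers Schur pairs which theorem~\ref{th1} does not.
\end{ex}

\begin{ex}
Let $R=k[[a]]$ and
$$
Y=\{p(t_1)+p(a)\,t_2 : p\in R[[t_1]]\}.
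$$
The congruence modulo $a^N$ between $p(a)$ and the coefficient of $t_2$ involves only finitely many coefficients. Hence $Y$ is finely closed. We have $Y(j\epsilon_1)=R$ for $j\ge0$, and all other subquotients vanish. In particular, $A_Y(0)=R[x]$ and $A_Y(\epsilon_2)=x^2R[x]$.

Suppose that $\ca\subset\ck$ is a sheaf of subalgebras on $C=\mathbb P^1_R$ with $\ca(V)=A_Y$, and that it satisfies definition~\ref{defrib} and has finely closed sections, as do the ribbons in theorems~\ref{th1} and~\ref{th2}. Let $U=D(a)\subset V$. By (U), $a$ is invertible in $\ca(U)$. So $\ca(U)$ contains
$$
\lim_{j\to\infty}a^{-j}x\,(t_1^j+a^jt_2)=xt_2 .
$$
But $\gr_{\epsilon_2}\ca(U)=x^2R_a[x]$ by quasicoherence, a contradiction. Thus for $n\ge3$ the splitness hypothesis in theorem~\ref{th1} cannot be omitted, even over a discrete valuation ring.
\end{ex}

\begin{rem}
For $n=1$ theorem~\ref{th1} reduces to the correspondence of~\cite{BL}. For $n=2$ over a field both theorems reduce to~\cite[theorem~1]{KOZ}. In contrast with~\cite{Pa,Os}, we make no ampleness assumption in the directions $t_1,\ldots,t_{n-1}$, and the ribbons are not required to come from projective varieties.
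\end{rem}

\begin{thebibliography}{99}

\bibitem{BL} D.~Badulin, V.~Levashev, \emph{Algebraic Krichever correspondence}, arXiv:2612.47624.

\bibitem{BKKPS} V.~Bagayoko, L.~S.~Krapp, S.~Kuhlmann, D.~Panazzolo, M.~Serra, \emph{Automorphisms and derivations on algebras endowed with formal infinite sums}, arXiv:2403.05827.

\bibitem{BeL} A.~Beauville, Y.~Laszlo, \emph{Un lemme de descente}, C. R. Acad. Sci. Paris S\'er. I Math. 320 (1995), 335--340.

\bibitem{GO} S.~Gorchinskiy, D.~Osipov, \emph{A higher-dimensional Contou-Carr\`ere symbol: local theory}, arXiv:1505.03829.

\bibitem{vdH} J.~van der Hoeven, \emph{Operators on generalized power series}, Illinois J. Math. 45 (2001), 1161--1190.

\bibitem{KOZ} H.~Kurke, D.~Osipov, A.~Zheglov, \emph{Formal punctured ribbons and two-dimensional local fields}, J. Reine Angew. Math. 629 (2009), 133--170; arXiv:0708.0985.

\bibitem{KOZ2} H.~Kurke, D.~Osipov, A.~Zheglov, \emph{Formal groups arising from formal punctured ribbons}, arXiv:0901.1607.

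\bibitem{KOZ3} H.~Kurke, D.~Osipov, A.~Zheglov, \emph{Commuting differential operators and higher-dimensional algebraic varieties}, arXiv:1211.0976.

\bibitem{Mu} M.~Mulase, \emph{Category of vector bundles on algebraic curves and infinite dimensional Grassmannians}, Internat. J. Math. 1 (1990), 293--342.

\bibitem{Ne} B.~H.~Neumann, \emph{On ordered division rings}, Trans. Amer. Math. Soc. 66 (1949), 202--252.

\bibitem{Os} D.~V.~Osipov, \emph{Krichever correspondence for algebraic varieties}, arXiv:math/0003188.

\bibitem{Pa} A.~N.~Parshin, \emph{Krichever correspondence for algebraic surfaces}, arXiv:math/9911097.

\bibitem{Qu} I.~Quandt, \emph{On a relative version of the Krichever correspondence}, Bayreuth. Math. Schr. 52 (1997), 1--74.

\bibitem{RG} M.~Raynaud, L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971), 1--89.

\bibitem{Ye} A.~Yekutieli, \emph{An explicit construction of the Grothendieck residue complex}, Ast\'erisque 208 (1992).

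\end{thebibliography}

\end{document}
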